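\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newcommand{\thistheoremname}{}
\newtheorem*{genericthm*}{\thistheoremname}
\newenvironment{namedthm*}[1]
{\renewcommand{\thistheoremname}{#1}\begin{genericthm*}}{\end{genericthm*}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\homeo}{Homeo}
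\DeclareMathOperator{\per}{Per}
\DeclareMathOperator{\CR}{CR}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{The closing lemma for random homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 37C20, 28C10; Secondary 37B20, 37B65, 37C25, 54H11}
\keywords{Haar null, prevalent, homeomorphism group, closing lemma, general density theorem, shadowing, specification}

\begin{abstract}
A Baire generic homeomorphism of a closed manifold has the shadowing property, and its periodic points are dense in its chain recurrent set. We determine what remains of these theorems when ``generic'' is replaced by ``almost every'' in the sense of Christensen's Haar null sets. For every closed manifold of dimension at least two we prove the general density theorem and the ergodic closing lemma: almost surely, the periodic points are dense in the nonwandering set, and every ergodic measure is a limit of periodic orbits. Almost every volume preserving homeomorphism even has the shadowing and specification properties. Without an invariant volume, shadowing is neither almost sure nor Haar null, and the same is true of the density of periodic points in the chain recurrent set.
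\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Much is known about the dynamics of a homeomorphism that is typical in the sense of Baire category, see the monographs \cite{AHK} and \cite{AP}. Homeomorphism groups of manifolds have no Haar measure, but the corresponding probabilistic questions can still be posed, using the following notion.

\begin{definition}[Christensen, \cite{Ch}]
A subset of a Polish group $G$ is \emph{Haar null} if it is contained in a Borel set $B$ for which some Borel probability measure $\mu$ on $G$, called a \emph{witness}, satisfies $\mu(gBh)=0$ for all $g,h\in G$. A property holds for \emph{almost every} element, or for the \emph{random} element, if it fails only on a Haar null set.
\end{definition}

Hunt, Sauer and Yorke \cite{HSY} brought this notion into dynamics under the name of prevalence; see the surveys \cite{EN} and \cite{OY}. After the work of Dougherty and Mycielski \cite{DM} on permutations, random homeomorphisms of the interval and the circle were studied by Darji, Elekes, Kalina, Kiss and Vidny\'anszky \cite{DEKKV}. They found all the non-Haar null conjugacy classes in the orientation preserving groups. They asked whether the circle homeomorphisms without periodic points form a Haar null set, and what happens on other compact spaces. In higher dimensions, Balka, Elekes, Kiss and Po\'or \cite{BEKP} studied singularity and differentiability of random homeomorphisms of cubes. We know of no earlier work on the recurrence of random homeomorphisms in dimension two or more.

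Let $M$ be a closed connected smooth Riemannian manifold of dimension $d\ge2$, with normalised volume $\lambda$. We equip $\homeo(M)$ and its subgroup $\homeo(M,\lambda)$ of volume preserving elements with the uniform topology. For $f\in\homeo(M)$ let $\per(f)$ be the set of periodic points. The \emph{nonwandering set} $\Omega(f)$ consists of the points each of whose neighbourhoods $U$ meets $f^n(U)$ for some $n\ge1$. A \emph{$\delta$-pseudo-orbit} is a sequence with $\dist(f(z_i),z_{i+1})<\delta$ for all $i$. The \emph{chain recurrent set} $\CR(f)$ consists of the points that lie on a periodic $\delta$-pseudo-orbit for every $\delta>0$. Always
\[
\overline{\per(f)}\subset\Omega(f)\subset\CR(f).
\]
The \emph{shadowing property} says that accurate pseudo-orbits are uniformly close to true orbits; precise definitions are in Section~\ref{s:shadow}.

Pugh's general density theorem \cite{Pu} states that $\overline{\per(f)}=\Omega(f)$ for a $C^1$ generic diffeomorphism. For homeomorphisms the basic results are the following.

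\begin{theorem}[Palis, Pugh, Shub, Sullivan \cite{PPSS}, Hurley \cite{Hu}; Pilyugin, Plamenevskaya \cite{PP}]\label{t:generic}
The generic $f\in\homeo(M)$ satisfies $\overline{\per(f)}=\Omega(f)=\CR(f)$, and it has the shadowing property.
\end{theorem}

\begin{theorem}[Guih\'eneuf, Lefeuvre \cite{GL}]\label{t:GL}
The generic $f\in\homeo(M,\lambda)$ has the shadowing, periodic shadowing and specification properties.
\end{theorem}

We settle the measure theoretic dual of each assertion in these two theorems. Our first result is the general density theorem.

\begin{namedthm*}{Theorem \ref{t:density}}
Almost every $f\in\homeo(M)$ satisfies $\overline{\per(f)}=\Omega(f)$.
\end{namedthm*}

As $\Omega(f)$ is never empty, this answers the analogue, in every dimension $d\ge2$, of the question of \cite{DEKKV} about periodic points. Our method does not apply to the circle itself.

\begin{corollary}
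The homeomorphisms of $M$ without periodic points, and in particular the minimal ones, form a Haar null set.
\end{corollary}

Next we prove the analogue of Ma\~n\'e's ergodic closing lemma \cite{Ma}, in the form given for $C^1$ generic diffeomorphisms in \cite{ABC}.

\begin{namedthm*}{Theorem \ref{t:ergodic}}
For almost every $f\in\homeo(M)$ and every ergodic $f$-invariant probability measure $\nu$, there is a sequence of periodic orbits of $f$ that converges to $\supp\nu$ in the Hausdorff metric and whose uniform measures converge weakly to $\nu$.
\end{namedthm*}

Theorem~\ref{t:GL} can be dualised in full.

\begin{namedthm*}{Theorem \ref{t:conservative}}
Almost every $f\in\homeo(M,\lambda)$ has the shadowing, periodic shadowing and specification properties.
\end{namedthm*}

In particular such an $f$ is topologically mixing and its periodic points are dense in $M$. The remaining parts of Theorem~\ref{t:generic} cannot be dualised. Thus $\Omega(f)$ cannot be replaced by $\CR(f)$ in Theorem~\ref{t:density}.

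\begin{namedthm*}{Theorem \ref{t:chain}}
In $\homeo(M)$, the set of homeomorphisms with the shadowing property and the set $\{f:\Omega(f)=\CR(f)\}$ are neither Haar null nor co-Haar null.
\end{namedthm*}

To prove a generic result, one looks at $f$ and then designs a perturbation for it. A witness has to be chosen first, and it must work for every $f$, however bad its modulus of continuity is. A random perturbation $k$ fixed in advance need not be strong enough to create a stable periodic orbit of $kf$. The periodic orbits we construct are therefore not required to be stable.

They come from two facts, proved in Section~\ref{s:join}. First, for $d\ge2$, a piece of the graph of a homeomorphism that is neither almost horizontal nor almost vertical carries a measure whose two marginals are spread out at \emph{all} scales, with bounds independent of the homeomorphism. Second, there is a random volume preserving homeomorphism that joins any such pieces into exact orbits, in every admissible order. It exchanges parts of neighbouring digits in a randomly labelled Cantor set. Rearranging small cubes by volume preserving homeomorphisms is a classical technique, see \cite{AP}; here it is used with random labels at infinitely many scales.

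Smoothness of $M$ enters only through Lemma~\ref{l:triang}. The proofs of Theorem~\ref{t:density} and Proposition~\ref{p:wandering} do not use that lemma and are valid on closed topological manifolds.

\section{Preliminaries and notation}

We write $fg$ for $f\circ g$, and $\|f\|=\max_x\dist(f(x),x)$. A \emph{random perturbation} is a random element $k$ of $\homeo(M)$ that takes its values in a compact set. It has \emph{size at most} $\eps$ if always $\|k\|\le\eps$.

For $\eps<\diam(M)/10$ we call $f$ \emph{$\eps$-tame} if it maps sets of diameter at most $3\eps$ to sets of diameter at most $\diam(M)/3$. This is a closed condition, and each $f$ has a neighbourhood of $\eps$-tame maps for some $\eps$. If $f$ is $\eps$-tame, $\|\theta\|,\|\theta'\|\le\eps$, and $E,E'$ are closed sets of diameter at most $\eps$, then the connectedness of $M$ gives
\begin{equation}\label{e:tame}
\theta'f\theta^{-1}(E)\cup E'\ne M .
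\end{equation}

\subsection*{Witnesses}
As in Christensen's proof that Haar null sets form a $\sigma$-ideal, our witnesses are infinite convolutions. Let $k_1,k_2,\dots$ be independent random perturbations and let $p_j=k_j\cdots k_1$, $p_0=\id$. The maps $p_{j-1}^{-1}$ range over an equicontinuous family. So if the size of each $k_j$ is small enough in terms of the laws of the earlier ones, then $p_j$ and $p_j^{-1}$ converge uniformly. We always assume this, and call $k=\lim p_j$ the \emph{product} of the $k_j$.

The tail $u_j=kp_j^{-1}$ depends only on $(k_i)_{i>j}$, tends to the identity, and satisfies $\|u_j\|\le\sum_{i>j}\|k_i\|$. For a fixed $g\in\homeo(M)$ we have
\begin{equation}\label{e:conj}
u_j^{-1}(kg)u_j=k_jf_j,\qquad\text{where } f_j=p_{j-1}gu_j .
\end{equation}
Here $f_j$ is a function of $(k_i)_{i\ne j}$, and $f_j\to kg$. Moreover, if a Borel set $\cB$ is conjugacy invariant, then $g\cB h=\cB gh$. Hence it suffices to check one-sided translates of $\cB$, as in \cite[Lemma 2.1]{DEKKV}.

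The next lemma is a non-commutative relative of a criterion of Matou\v{s}kov\'a \cite{Mat}.

\begin{lemma}\label{l:criterion}
Let $\cB,\cA_1,\cA_2,\dots$ be Borel subsets of $\homeo(M)$, with $\cB$ conjugacy invariant. Suppose that
\begin{itemize}
\item[(a)] for each $f\in\cB$ there is an $i$ such that $u^{-1}fu\in\cA_i$ for all $u$ close enough to the identity;
\item[(b)] for each $i$ there is $c_i\in(0,1]$, and there are random perturbations $k$ of arbitrarily small size, such that $\PP(kf\notin\cA_i)\ge c_i$ for every $f\in\cA_i$.
\end{itemize}
Then $\cB$ is Haar null.
\end{lemma}

\begin{proof}
Replace the perturbation in (b) by the identity with probability $1/2$. Then $\PP(kf\in\cA_i)\le1-c_i/2$ for \emph{every} $f\in\homeo(M)$. Let $k$ be a product of such perturbations $k_j$, in which each index $i$ is served by infinitely many $j$.

Fix $g$, and let $E_{i,J}$ be the event that $k_jf_j\in\cA_i$ for all $j\ge J$. For infinitely many $j$ we have $\PP(E_{i,J}\mid k_1,\dots,k_{j-1})\le1-c_i/2$. By L\'evy's zero-one law, $\PP(E_{i,J})=0$. By (a) and \eqref{e:conj}, these events cover the event $kg\in\cB$. So the law of $k$ is a witness for $\cB$.
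\end{proof}

\subsection*{Cubes and triangulations}
We use the homeomorphic measures theorem.

\begin{theorem}[Oxtoby, Ulam \cite{OU}; for manifolds see {\cite[Appendix 2]{AP}}]\label{t:OU}
Let $X$ be a compact connected topological manifold, possibly with boundary. Suppose that two Borel probability measures on $X$ have no atoms, have full support and vanish on $\partial X$. Then some homeomorphism of $X$ that fixes $\partial X$ pointwise carries one onto the other.
\end{theorem}

A \emph{box} in $\R^d$ is a product of non-degenerate compact intervals. The \emph{standard map} between two boxes is the product of the increasing affine bijections between these intervals.

\begin{lemma}\label{l:boxes}
Let $X_1,\dots,X_n$ be disjoint boxes in the interior of a box $X$, and likewise $X_1',\dots,X_n'$ in $X'$. There is a homeomorphism $X\to X'$ that agrees with the standard map on $\partial X$ and restricts to the standard map $X_i\to X_i'$ for each $i$. If corresponding boxes have equal volumes, it can be chosen volume preserving.
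\end{lemma}

\begin{proof}
We may assume $X=X'$. Choose $2n$ distinct points $z_i\in\inter X_i$ and $z_i'\in\inter X_i'$. As $d\ge2$, we can join $z_i$ to $z_i'$ by disjoint polygonal arcs in $\inter X$. By homeomorphisms supported in $\inter X$, shrink each $X_i$ to a tiny cube about $z_i$, slide these cubes along the arcs, and expand them onto the $X_i'$. For the last assertion, correct the result by applying Theorem~\ref{t:OU} to $X\setminus\bigcup\inter X_i'$.
\end{proof}

A \emph{cube} in $M$ is a set $Q$ that is a closed axis-parallel cube in a specified topological chart. For $0<s\le1$, we let $sQ$ be the concentric cube scaled by $s$. If $\sigma$ is a $d$-simplex of a smooth triangulation, then by Theorem~\ref{t:OU} there is a chart mapping $\inter\sigma$ onto an open cube and $\lambda$ to Lebesgue measure. Cubes inside $\sigma$ are taken in this chart. Every compact subset of $\inter\sigma$ lies in $sQ$ for some $s<1$ and some cube $Q\subset\inter\sigma$.

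\begin{lemma}\label{l:triang}
Let $\sigma_1,\dots,\sigma_m$ be the closed $d$-simplices of a smooth triangulation of $M$, and let $\eps,\eta>0$. There are compact sets $\sigma_a^-\subset\inter\sigma_a$, closed neighbourhoods $\sigma_a^+$ of $\sigma_a$, and a volume preserving random perturbation $\theta$ of size at most $\eps$, such that $\theta^{\pm1}$ are $2$-Lipschitz and
\[
\PP\bigl(\theta(E)\text{ meets }\sigma_a^+\text{ but not }\sigma_a^-\bigr)\le\eta
\]
for every $a$ and every closed $E\subset M$.
\end{lemma}

\begin{proof}
Choose smooth divergence free vector fields $Y_1,\dots,Y_p$ that span every tangent space. Let $\theta_t$ be the time one map of $\sum t_iY_i$. We take $\theta=\theta_t$ with $t$ uniform in a closed ball $T\subset\R^p$ about $0$. If $T$ is small, then the size and Lipschitz conditions hold, and $t\mapsto\theta_t(x)$ has surjective derivative for all $t\in T$ and $x\in M$.

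Fix $a$. Use a smooth chart in which $\sigma_a$ is an affine simplex with barycentre $0$, and let $1+\gamma$ be its Minkowski functional. Truncate $\gamma$ from above at a small positive value and extend it to $M$ by that value. Put $\sigma_a^\pm=\{\gamma\le\pm\delta\}$, where $\delta>0$ will be small.

If $t\in T$ and $\theta_t(x)\in\partial\sigma_a$, choose $v\in\R^p$ with $\partial_v\theta_t(x)=-\theta_t(x)$ in the chart. The function $\gamma$ is Lipschitz, and $\gamma((1-s)y)=\gamma(y)-s(1+\gamma(y))$ near $\partial\sigma_a$. Therefore, for some $s_0>0$,
\begin{equation}\label{e:descent}
\gamma(\theta_{t+sv}(x))\le\gamma(\theta_t(x))-s/2\qquad(0\le s\le s_0),
\end{equation}
and the same $v$ and $s_0$ work for all nearby $(t,x)$. By compactness there are a finite set $V$ and $s_0,\delta_0>0$ such that some $v\in V$ satisfies \eqref{e:descent} whenever $t\in T$ and $|\gamma(\theta_t(x))|\le\delta_0$.

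Let $E\neq\emptyset$ be closed, $u(t)=\min_{x\in E}\gamma(\theta_t(x))$ and $\delta\le\delta_0$. The event in question implies $|u(t)|\le\delta$. So it is covered by the sets
\[
T_v=\{t\in T:|u(t)|\le\delta,\ u(t+sv)\le u(t)-s/2\text{ for }0\le s\le s_0\},\qquad v\in V .
\]
If $t,t+sv\in T_v$ and $0\le s\le s_0$, then $s\le4\delta$. By Fubini's theorem $T_v$ has volume $O(\delta)$, uniformly in $E$.
\end{proof}

\section{A random perturbation that joins orbits}\label{s:join}

A \emph{gauge} is a non-decreasing function $\psi:(0,\infty)\to(0,\infty)$ that tends to $0$ at $0$. A measure $\nu$ on $M$ is \emph{$\psi$-diffuse} if $\nu(E)\le\psi(r)$ for every Borel set $E$ of diameter at most $r$. The point of the next lemma is that the gauge does not depend on $F$.

\begin{lemma}\label{l:crossing}
Let $Q,Q'$ be cubes, $0<s<s'\le1$ and $\rho>0$. There is a gauge $\psi$ with the following property. Suppose that $F\in\homeo(M)$ satisfies
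\begin{gather*}
F(sQ)\cap sQ'\ne\emptyset,\qquad F(s'Q)\cup s'Q'\ne M,\\
\diam F(sQ)\ge\rho,\qquad\diam F^{-1}(sQ')\ge\rho .
\end{gather*}
Then there is a probability measure $\nu$ on $s'Q\cap F^{-1}(s'Q')$ such that $\nu$ and $F_*\nu$ are $\psi$-diffuse.
\end{lemma}

\begin{proof}
Let $s''=(s+s')/2$. Suppose first that $F(s''Q)\subset s'Q'$. Some coordinate function $\pi$ of the chart of $Q'$ maps $F(sQ)$ onto an interval $J$ whose length is bounded below in terms of $\rho$ and $Q'$. For $r\in[s,s'']$, the extrema of $\pi$ on $F(rQ)$ are attained on $F(\partial(rQ))$, and this set is connected since $d\ge2$. So for every $(r,y)\in[s,s'']\times J$ there is $x\in\partial(rQ)$ with $\pi(F(x))=y$.

Choose $x$ as a Borel function of $(r,y)$, and let $\nu$ be its law when $(r,y)$ is uniform. Now $r$ is a uniformly continuous function of $x\in Q$, and $y$ is a uniformly continuous function of $F(x)\in Q'$. Hence both measures are diffuse with a gauge independent of $F$. The case $F^{-1}(s''Q')\subset s'Q$ is symmetric.

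In the remaining case let $r\in[s'',s']$, $X=F(rQ)$ and $X'=rQ'$. These sets meet, neither contains the other, and they do not cover $M$. So the connected set $X'$ meets both $X$ and its complement, and therefore meets $\partial X$. The same holds for the connected set $M\setminus\inter X'$. As $\partial X$ is connected, it meets $\partial X'$. Thus there is $x\in\partial(rQ)$ with $F(x)\in\partial(rQ')$. Choose it as a Borel function of $r$, and let $r$ be uniform in $[s'',s']$.
\end{proof}

Fix pairwise disjoint cubes $Q_1,\dots,Q_m$, a number $s<1$, a gauge $\psi$ and an integer $N\ge1$.

\begin{definition}
A \emph{bundle} for $f\in\homeo(M)$ from $Q_a$ to $Q_b$ is a triple $(S,\nu,n)$, where $n\ge1$ and $\nu$ is a probability measure on a compact set $S\subset sQ_a\cap f^{-n}(sQ_b)$, such that
\begin{itemize}
\item $\nu$ and $f^n_*\nu$ are $\psi$-diffuse;
\item for each $x\in S$, the set $Z(x)=\{f^t(x):0<t<n\}\cap\bigcup_cQ_c$ has at most $N$ points, each at distance at least $1/N$ from $x$ and from $f^n(x)$.
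\end{itemize}
A sequence $(S_i,\nu_i,n_i)_{i\in\Z}$ of bundles is \emph{admissible} if each term ends in the cube where the next one starts. A homeomorphism $k$ \emph{realises} it if there are points $x^i\in S_i$ with
\[
(kf)^t(x^i)=f^t(x^i)\quad(0\le t<n_i),\qquad(kf)^{n_i}(x^i)=x^{i+1},
\]
such that every period of the sequence of bundles is also a period of $(x^i)$.
\end{definition}

\begin{proposition}\label{p:join}
For every $\eta\in(0,1)$ there is a random perturbation $k$ that is the identity outside $\bigcup\inter Q_a$, preserves each $Q_a$ and the Lebesgue measure of its chart, and has the following properties.
\begin{itemize}
\item[(i)] $\PP(k(z)\ne z)\le\eta$ for every $z\in M$.
\item[(ii)] For every $f\in\homeo(M)$ and every family of at most $N$ bundles for $f$, with probability at least $1-\eta$ the map $k$ realises all admissible sequences from the family.
\end{itemize}
\end{proposition}

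\begin{proof}
Put $q=\eta/(N(6N+69))$.

\emph{The Cantor sets.} Fix $s_1\in(s,1)$. The cube of level $0$ in $Q_a$ is a translate of $s_1Q_a$ by a uniform random vector from a small ball, so small that this cube always contains $sQ_a$ and lies in $\inter Q_a$. To obtain the cubes of level $j$, divide each cube of level $j-1$ into $D_j$ equal cubes and shrink these slightly about their centres, by a factor depending only on $j$. This defines a Cantor set. Call its complement in the cube of level $0$ the \emph{gap}. We take the factors so close to $1$ that any given point lies in a gap with probability at most $q$.

The numbers $D_j$ are $d$-th powers, chosen recursively. Let $\psi_j$ be the value of $\psi$ at the largest possible diameter of a cube of level $j$. We can make it as small as we like by taking $D_j$ large. Put
\[
c_0=q^2/8,\qquad c_j=c_{j-1}/(2D_j^2).
\]
Choose $D_1$ so that $\psi_1\le q^5$ and the cubes of level $1$ have diameter less than $1/N$. For $j\ge2$, first choose an integer $\ell_j$ with
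\begin{equation}\label{e:ell}
(D_1\cdots D_{j-1})^4\bigl(1-(2D_{j-1})^{-2}\bigr)^{\ell_j}\le2^{-j}q,
\end{equation}
and then a multiple $D_j$ of $D_{j-1}!$ with
\begin{equation}\label{e:D}
D_j\ge2\ell_jD_{j-1},\qquad\psi_j\le c_{j-1}/(4\ell_j).
\end{equation}

Declare each cube of level $1$ \emph{active} with probability $q$, independently, and \emph{passive} otherwise. Let $C_a$ be the part of the Cantor set in $Q_a$ that lies in active cubes. Let $P$ be the closed set formed by the passive cubes and the points not interior to a cube of level $0$. Our map $k$ will fix $P$ pointwise. This gives (i), because $\PP(z\notin P)\le2q$.

\emph{The map.} If $C_a=\emptyset$, let $k$ be the identity on $Q_a$. Otherwise write the points of $C_a$ as sequences of digits $x_j\in I_j$. Here $I_1$ is the set of active cubes in $Q_a$, and for $j\ge2$ the set $I_j$ lists the $D_j$ positions of a cube of level $j$ in its parent. By the divisibility condition there are finite sets $B_j$ with
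\[
|B_0|=1,\qquad|B_{j-1}|\,|B_j|=|I_j|,\qquad|B_j|\le D_j\qquad(j\ge1).
\]
Choose uniformly random bijections
\[
\alpha_j=(\alpha_j^-,\alpha_j^+),\ \ \beta_j=(\beta_j^-,\beta_j^+):\ I_j\to B_{j-1}\times B_j,
\]
all independent of each other, also for different $a$. We omit $a$ from the notation. Define a bijection $\kappa$ of $C_a$ by letting $\kappa(y)=x$ if and only if
\begin{equation}\label{e:kappa}
\alpha_j^-(x_j)=\beta_{j-1}^+(y_{j-1})\quad\text{and}\quad\beta_j^-(y_j)=\alpha_{j-1}^+(x_{j-1})\qquad\text{for all }j\ge2 .
\end{equation}

\begin{claim}
The map $\kappa$ extends to a volume preserving homeomorphism of $Q_a$ that fixes $P\cap Q_a$ pointwise. The extensions can be chosen so that together they form a random perturbation $k$.
\end{claim}

\begin{proof}
A \emph{block map} of $C_a$ is given by integers $0=j_0<j_1<\cdots$ and, for each $i\ge1$, a permutation of $\prod_{j_{i-1}<j\le j_i}I_j$. Identify $I_j$ with $B_{j-1}\times B_j$ in some fixed way. Then $\kappa=\alpha^{-1}\chi'\chi''\beta$. Here $\alpha$ and $\beta$ act digit by digit, the map $\chi'$ exchanges the two copies of $B_j$ in the digits $j$ and $j+1$ for all odd $j$, and $\chi''$ does so for all even $j\ge2$. These are four block maps, so it is enough to extend a block map.

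By Lemma~\ref{l:boxes}, the $i$-th permutation is realised by a volume preserving homeomorphism $h_i$ that fixes $P\cap Q_a$ and translates the cubes of level $j_i$ that meet $C_a$. We can take it supported in the cubes of level $j_{i-1}$ that meet $C_a$, and mapping each of these to itself. Since $h_{i-1}\cdots h_1$ permutes the latter cubes by translations, both $h_i\cdots h_1$ and its inverse converge uniformly, at a rate independent of the permutations. The limit is the required extension.

Fix one $h_i$ for each of the finitely many possible data at stage $i$, and let the random translation act by conjugation. Then $k$ is a continuous function on a compact space of parameters.
\end{proof}

To prove (ii), fix a bundle $(S,\nu,n)$ from $Q_a$ to $Q_b$, and consider the compact set
\[
S^*=\{x\in S\cap C_a:\ f^n(x)\in C_b,\ f^t(x)\in P\text{ for }0<t<n\}.
\]
It depends only on the translations and on the choice of the active cubes.

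\begin{claim}\label{c:mass}
With probability at least $1-(6N+68)q$ we have $\nu(S^*)\ge c_0$.
\end{claim}

\begin{proof}
Let $S^0$ be the set of $x\in S$ for which $Z(x)\cup\{x,f^n(x)\}$ misses the gaps. By Markov's inequality, $\nu(S^0)\ge1/2$ except with probability $2(N+2)q$. Fix translations for which this holds.

Let $W$ be the measure of the set of $x\in S^0$ such that $x$ and $f^n(x)$ lie in active cubes. Then $\EE W\ge q^2/2$. For a given $x$, the events belonging to $x$ and $x'$ are independent for all $x'$ outside a set of measure at most $4\psi_1$. So $W$ has variance at most $4q^5$, and $\PP(W<\EE W/2)\le64q$ by Chebyshev's inequality.

Let $W'$ be the measure of those $x$ counted in $W$ for which $Z(x)$ meets an active cube. The set $Z(x)$ misses the cubes of level $1$ that contain $x$ and $f^n(x)$. Hence $\EE W'\le Nq\,\EE W$ and $\PP(W'>\EE W/4)\le4Nq$. Outside these events, $\nu(S^*)\ge W-W'\ge\EE W/4\ge c_0$.
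\end{proof}

Fix translations and active cubes with $\nu(S^*)\ge c_0$. A \emph{pair of level $j$} consists of cubes $R\subset Q_a$ and $R'\subset Q_b$ of level $j$. Its \emph{mass} is $\nu(S^*\cap R\cap f^{-n}(R'))$, and it is \emph{heavy} if the mass is at least $c_j$. The pair of level $0$ is heavy. A heavy pair of level $j-1$ has $D_j^2$ children, so its heavy children have total mass at least $c_{j-1}/2$. Each of them is specified by two digits $(x_j,y_j)$.

\begin{claim}\label{c:rich}
With conditional probability at least $1-q$ the following holds. For every $j\ge2$ and every heavy pair of level $j-1$, each possible value of $(\alpha_j^-(x_j),\beta_j^-(y_j))$ is taken by some heavy child. Here $\alpha_j$ belongs to $Q_a$ and $\beta_j$ to $Q_b$.
\end{claim}

\begin{proof}
Take a maximal family of heavy children in which the first digits are distinct and the second digits are distinct, and let $\ell$ be its size. Every heavy child shares its first or its second cube with a member of the family. Hence $2\ell\psi_j\ge c_{j-1}/2$, and $\ell\ge\ell_j$ by \eqref{e:D}.

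Prescribe a value, and reveal $\alpha_j(x_j)$ and $\beta_j(y_j)$ for $\ell_j$ members of the family, one at a time. Each time, each of the two coordinates takes its prescribed value with conditional probability at least
\[
\frac{D_j/D_{j-1}-\ell_j}{D_j}\ge\frac1{2D_{j-1}},
\]
and the two are independent. There are at most $(D_1\cdots D_{j-1})^2$ pairs of level $j-1$ and at most $D_{j-1}^2$ values. By \eqref{e:ell} the probability of failure at level $j$ is at most $2^{-j}q$.
\end{proof}

With probability at least $1-\eta$, the conclusions of Claims \ref{c:mass} and \ref{c:rich} hold for all bundles of the family. Assume this, and let $(S_i,\nu_i,n_i)_{i\in\Z}$ be admissible. We choose a decreasing sequence of heavy pairs for each $i$, with digits $(x_j^i,y_j^i)$, by recursion on $j$ and simultaneously for all $i$. At level $1$ take the first heavy pair in some fixed ordering. At level $j\ge2$ take the first heavy child with
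\[
\alpha_j^-(x_j^i)=\beta_{j-1}^+(y_{j-1}^{i-1}),\qquad\beta_j^-(y_j^i)=\alpha_{j-1}^+(x_{j-1}^{i+1}).
\]
The right-hand sides are already known, so such a child exists by Claim~\ref{c:rich}.

By compactness the digits define points $x^i\in S_i^*$ and $y^i=f^{n_i}(x^i)$. By \eqref{e:kappa} we have $k(y^i)=x^{i+1}$. The intermediate points $f^t(x^i)$ lie in $P$, so $k$ fixes them. The rule commutes with shifting the index $i$, so it preserves periods.
\end{proof}

\section{Periodic points}

As in Pugh's closing lemma, the return that we close up is selected by a minimality property. Its position is not known in advance, so we perturb in many places at once. Part (i) of Proposition~\ref{p:join} keeps the perturbations from interfering with each other.

\begin{theorem}\label{t:density}
Almost every $f\in\homeo(M)$ satisfies $\overline{\per(f)}=\Omega(f)$.
\end{theorem}

\begin{proof}
Let $\cB$ be the conjugacy invariant set where the equality fails. Let $R$ run over a countable base consisting of interiors of cubes, and let $i\ge1$. Define $\cA_{R,i}$ to be the set of $f$ such that
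\[
\Omega(f)\cap R\ne\emptyset,\qquad\per(f)\cap R=\emptyset,\qquad\dist(f(x),x)\ge1/i\ \text{ for all }x\in R .
\]
This set is Borel. Indeed, the second condition is $G_\delta$ and the third is closed. Also, $\Omega(f)$ meets a compact set $L$ if and only if there are arbitrarily small open balls centred in $L$ that meet one of their forward images, which is a $G_\delta$ condition.

Clearly $\cA_{R,i}\subset\cB$. If $f\in\cB$, choose $R$ meeting $\Omega(f)$ with $\overline R\cap\overline{\per(f)}=\emptyset$. For large $i$, all conjugates of $f$ by maps near the identity lie in $\cA_{R,i}$. So $\cB$ is Borel and condition (a) of Lemma~\ref{l:criterion} holds. We fix $R$ and $i$ and check (b).

\emph{The perturbation.} We work in the chart of $R$, with the maximum norm. Let $w(x)$ be the distance of $x\in R$ from $\partial R$, and let $r<1/100$ be small. Call a pair $(x,y)$ of points of $R$ \emph{close} if $|x-y|\le rw(x)$. Take a maximal set $\{z_1,z_2,\dots\}\subset R$ for which the closed balls with centres $z_b$ and radii $rw(z_b)$ are disjoint. Put
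\[
Q_b=\{x:|x-z_b|\le10rw(z_b)\}\subset R.
\]
The diameters of these cubes tend to $0$ as $b\to\infty$. They are uniformly small when $r$ is small, and we assume they are less than $1/i$.

For each $x\in R$ there is $b$ with $|x-z_b|\le rw(x)+rw(z_b)$, and then $w(x)\le2w(z_b)$. Hence every close pair lies in some $\frac12Q_b$. The sizes of two intersecting cubes $Q_b$ differ by a factor of at most $2$. Comparing volumes, we see that each $Q_b$ meets a bounded number of others. So the cubes can be split into $\Delta$ classes of pairwise disjoint cubes, where $\Delta$ depends only on $d$.

Choose $N_b$ so that any two points of $Q_b$ at distance less than $1/N_b$ form a close pair, and among any $N_b+1$ points of $Q_b$ some two form a close pair in both orders. Let $\psi_b$ be the gauge of Lemma~\ref{l:crossing} for
\[
Q=Q'=Q_b,\quad s=\tfrac23,\quad s'=\tfrac34,\quad\rho=\rho_b=\dist\bigl(\tfrac12Q_b,\ M\setminus\tfrac23Q_b\bigr).
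\]
Apply Proposition~\ref{p:join} to the single cube $Q_b$, with $s=3/4$, gauge $2\psi_b$, $N=N_b$ and $\eta=2^{-b}/(4N_b)$. This gives random perturbations $k_b$, which we take to be independent. Choose one of the $\Delta$ classes uniformly at random. Let $k$ equal $k_b$ on each $Q_b$ of that class, and the identity elsewhere. This is a random perturbation whose size tends to $0$ with $r$.

\emph{Closing a return.} Let $f\in\cA_{R,i}$. Since $\Omega(f)$ meets $R$, there is a close pair $(z,f^n(z))$ with $n\ge1$. Choose one with $n$ least possible, and choose $a$ so that it lies in $\frac12Q_a$. Put $F=f^n$.

By Brouwer's theorem neither $F$ nor $F^{-1}$ maps $\frac23Q_a$ into itself. Both images meet $\frac12Q_a$, so both have diameter at least $\rho_a$. Furthermore $F(Q_a)\cup Q_a\ne M$. Otherwise $F(M\setminus Q_a)\subset Q_a$, and since $f(Q_a)\cap Q_a=\emptyset$, the map $f^{n+1}$ would send $Q_a$ into itself and have a fixed point in $R$. So Lemma~\ref{l:crossing} gives a probability measure $\nu$ on $S=\frac34Q_a\cap F^{-1}(\frac34Q_a)$ such that $\nu$ and $F_*\nu$ are $\psi_a$-diffuse.

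Let $x\in S$. By the minimality of $n$, each $Q_b$ contains at most $N_b$ of the intermediate points $f^t(x)$, $0<t<n$. For the same reason, those in $Q_a$ are at distance at least $1/N_a$ from $x$ and $F(x)$.

With probability $1/\Delta$ the chosen class contains $Q_a$. Condition on this and write $k=k_ak'$. Let $S'$ be the compact set of those $x\in S$ whose intermediate points are all fixed by $k'$. By Proposition~\ref{p:join}(i), $\PP(x\notin S')\le\sum_b2^{-b}/4=1/4$ for each $x\in S$. So $\nu(S')\ge1/2$ with probability at least $1/2$.

In that case $S'$, the normalised restriction of $\nu$, and $n$ form a bundle for $k'f$ from $Q_a$ to itself. The map $k_a$ is independent of $k'$, and it realises the constant sequence of this bundle with probability at least $1/2$. Then $kf$ has a periodic point in $R$. Thus $\PP(kf\notin\cA_{R,i})\ge1/(4\Delta)$, and Lemma~\ref{l:criterion} applies.
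\end{proof}

\section{Invariant measures}

The periodic orbit found above need not stay near the original orbit. To control its statistics we cut a long orbit into pieces that can be closed without changing their itineraries. The following lemma does the cutting.

Let $J$ be a finite interval of integers, equipped with a colouring and a reflexive transitive relation $\to$. Call $t<t'$ \emph{linked} if neither $t\to t'$ nor $t'\to t$, and every $v$ between them satisfies $t\to v$ or $t'\to v$. Call an interval $[t,u]$ with $t<u$ \emph{closable} if $t$ and $u$ have the same colour and one of the following holds:
\begin{itemize}
\item[(I)] there are $t=t_0<\dots<t_p=u$ such that consecutive terms are linked;
\item[(II)] one endpoint $e$ satisfies $e\to v$ for all $v\in[t,u]$.
\end{itemize}
A \emph{step} is an interval $[v,v+1]\subset J$.

\begin{lemma}\label{l:cut}
For every $m$ there is $H(m)$ such that, if at most $m$ colours are used, there are closable intervals, no two with a common step, that contain all but at most $H(m)$ steps of $J$.
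\end{lemma}

\begin{proof}
We use induction, with $H(0)=0$. Partition $J$ into as few intervals as possible so that each of them, called a block, has a \emph{leader} $t$ with $t\to v$ for all $v$ in the block. By minimality and transitivity, consecutive leaders are linked.

Start at the first leader and pass to the last leader of the same colour. The interval traversed is trivial or closable by (I). Then move to the next leader and repeat. We make at most $m-1$ such moves to a next leader. So the steps not yet covered consist of at most $m-1$ steps between blocks, and of the steps in at most $2m$ intervals that run from a leader to an end of its block.

In such an interval, the part from the leader to the farthest element of the same colour is trivial or closable by (II). The rest consists of at most one step and an interval with at most $m-1$ colours. Thus $H(m)=m+2m(1+H(m-1))$ works.
\end{proof}

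\begin{theorem}\label{t:ergodic}
For almost every $f\in\homeo(M)$ and every ergodic $f$-invariant probability measure $\nu$, there is a sequence of periodic orbits of $f$ that converges to $\supp\nu$ in the Hausdorff metric and whose uniform measures converge weakly to $\nu$.
\end{theorem}

\begin{proof}
Let $\cB$ be the set of $f$ for which there are an invariant probability measure $\nu$, an open set $O\supset\supp\nu$ and $\varphi\in C(M)$, such that $\int\varphi\,d\nu>0$ but $\varphi$ has positive average on no periodic orbit contained in $O$. This set is conjugacy invariant.

Suppose $f\notin\cB$, let $\nu$ be ergodic, and let $O\supset\supp\nu$ be open. By the Hahn--Banach theorem, $\nu$ is in the closed convex hull of the measures on periodic orbits in $O$. It is an extreme point of this hull, so by Milman's converse to the Krein--Milman theorem it is a limit of such measures. Letting $O$ shrink to $\supp\nu$ gives the conclusion. It remains to prove that $\cB$ is Haar null.

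Let $L\subset O$ be finite unions of closed, respectively open, balls from a countable base. Let $\varphi$ belong to a countable dense subset of $C(M)$, and let $\eps_0$ be a small positive rational. Define $\cA=\cA(L,O,\varphi,\eps_0)$ as the set of $\eps_0$-tame $f$ that have an invariant probability measure on $L$ with $\int\varphi\,d\nu\ge3$, but no periodic orbit in $O$ with positive average of $\varphi$.

These are $G_\delta$ subsets of $\cB$. For $f\in\cB$, replace $\varphi$ by an approximation of $C\varphi-1$ with $C$ large. Replace $O$ by a smaller neighbourhood of $\supp\nu$ whose closure lies in the old one, and take $L$ with $\supp\nu\subset\inter L$. This shows that condition (a) of Lemma~\ref{l:criterion} holds, and that $\cB$ is Borel. We fix $\cA$ and check (b).

\emph{The perturbation.} Let $\eps\le\eps_0$ be so small that the closed $3\eps$-neighbourhood of $L$ lies in $O$, and $\varphi$ varies by at most $1$ on sets of diameter at most $3\eps$. Take a smooth triangulation with $d$-simplices $\sigma_1,\dots,\sigma_m$ of diameter at most $\eps$, and an integer $n>H(m)\max|\varphi|$. Apply Lemma~\ref{l:triang} with $\eta=1/(4m(n+1))$ to obtain $\theta$ and $\sigma_a^-$.

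Choose cubes $Q_a\subset\inter\sigma_a$ and numbers $s_*<s_0<\dots<s_K<1$, where $K=(n+1)^2$, so that $\sigma_a^-\subset s_*Q_a$ for all $a$. Let $\rho_0>0$ be less than each of the numbers $\dist(s_*Q_a,M\setminus s_0Q_a)$. Given $\rho_j$ with $j<K$, let $\psi_j$ be a gauge that works in Lemma~\ref{l:crossing} for $s_j,s_{j+1},\rho_j$ and all pairs of our cubes. Then choose $\rho_{j+1}<\rho_j$ with
\begin{equation}\label{e:rho}
\psi_j(4\rho_{j+1})\le1/(4n).
\end{equation}
Let $k$ be independent of $\theta$ and given by Proposition~\ref{p:join}, with $s=s_K$, $\psi=2\max_j\psi_j$, $N\ge\max(n,1/\rho_K)$ and $\eta=1/2$. Our perturbation is $\theta^{-1}k\theta$. It has size at most $3\eps$.

\emph{Cutting an orbit.} Let $f\in\cA$. There is a point $z$ whose orbit lies in $L$ and satisfies $\sum_{t=0}^{n-1}\varphi(f^t(z))\ge3n$. Put $g=\theta f\theta^{-1}$ and $z_t=\theta f^t(z)$. With probability at least $3/4$, each $z_t$ with $0\le t\le n$ lies in some $\sigma_{a(t)}^-$. Fix such a $\theta$, and give $t$ the colour $a(t)$.

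The set of pairs $(t,u)$ of distinct times with $\diam g^{u-t}(s_jQ_{a(t)})<\rho_j$ decreases as $j$ increases. So it is the same for $j$ and $j+1$, for some $j<K$. Write $t\to u$ if $(t,u)$ belongs to this set or $t=u$. For $t\ne u$,
\begin{equation}\label{e:arrow}
t\to u\quad\text{implies}\quad g^{u-t}(s_{j+1}Q_{a(t)})\subset B(z_u,\rho_{j+1})\subset s_0Q_{a(u)} .
\end{equation}
In particular $\to$ is transitive. By Lemma~\ref{l:cut} and the choice of $n$, there is a closable interval $[t,u]$ such that the average of $\varphi(f^v(z))$ over $t\le v<u$ exceeds $2$.

Say that an orbit segment $y_t,\dots,y_u$ is \emph{good} if $y_u=y_t$ and $y_v\in Q_{a(v)}$ for all $v$. Then $\theta^{-1}(y_v)$ is within $3\eps$ of $f^v(z)$. So the image of a good segment under $\theta^{-1}$ lies in $O$, and $\varphi$ has positive average on it. As $f\in\cA$, the map $g$ has no good segment. Alternative (II) would produce one, by \eqref{e:arrow} and Brouwer's theorem applied to $g^{u-t}$ or its inverse. Hence (I) holds.

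\emph{Closing it.} Let $v<v'$ be linked. There is $w\in[v,v')$ with $v\to w$ and $v'\to w+1$. If $g^{v'-v}(s_{j+1}Q_{a(v)})$ and $s_{j+1}Q_{a(v')}$ covered $M$, then by \eqref{e:arrow} so would $g(Q_{a(w)})$ and $Q_{a(w+1)}$, contrary to \eqref{e:tame}. Since $v$ and $v'$ are unrelated, the other hypotheses of Lemma~\ref{l:crossing} also hold for $g^{v'-v}$, with $s_j,s_{j+1},\rho_j$. We obtain a probability measure on
\[
s_{j+1}Q_{a(v)}\cap g^{v-v'}(s_{j+1}Q_{a(v')})
\]
such that it and its image under $g^{v'-v}$ are $\psi_j$-diffuse.

For every $x$ in this set and $v<w<v'$, the point $g^{w-v}(x)$ lies in $B(z_w,\rho_{j+1})\subset Q_{a(w)}$, by \eqref{e:arrow}. Discard those $x$ for which $x$ or $g^{v'-v}(x)$ is at distance less than $2\rho_{j+1}$ from one of these $z_w$. By \eqref{e:rho} at least half of the measure remains. After normalising we have a bundle for $g$ from $Q_{a(v)}$ to $Q_{a(v')}$.

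The linked times in (I) therefore give a periodic admissible sequence of bundles. With probability at least $1/2$ the map $k$ realises it. Then $kg$ has a good segment, so $\theta^{-1}k\theta f=\theta^{-1}(kg)\theta$ is not in $\cA$. This proves (b) with the constant $3/8$.
\end{proof}

\section{Shadowing and specification}\label{s:shadow}

Say that $f$ has \emph{$(\eps,\delta)$-shadowing} if for every $\delta$-pseudo-orbit $(z_i)_{i\in\Z}$ there is $x$ with $\dist(f^i(x),z_i)\le\eps$ for all $i$, and if moreover $x$ can be chosen with $f^n(x)=x$ whenever $(z_i)$ has period $n$. Let $\cS$ be the set of $f$ such that for every $\eps>0$ this holds with some $\delta>0$. The two requirements are the \emph{shadowing} and the \emph{periodic shadowing} properties. By compactness it is enough to test finite and periodic pseudo-orbits, so $(\eps,\delta)$-shadowing is a closed condition. Thus $\cS$ is Borel, and it is conjugacy invariant.

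As in the proofs of the generic results \cite{GL,PP}, we follow a pseudo-orbit through the cells of a fine decomposition of $M$.

\begin{lemma}\label{l:shadow}
Let $0<\eps<\diam(M)/10$ and $0<\eta<1$. There is $r>0$ such that for every $\rho>0$ there are $\delta>0$ and a volume preserving random perturbation $k$ of size at most $3\eps$ with the following property. If $f$ is $\eps$-tame, and both $f$ and $f^{-1}$ map every ball of radius $r$ to a set of diameter at least $\rho$, then $kf$ has $(4\eps,\delta)$-shadowing with probability at least $1-\eta$.
\end{lemma}

\begin{proof}
Take a smooth triangulation with $d$-simplices $\sigma_1,\dots,\sigma_m$ of diameter at most $\eps$. Apply Lemma~\ref{l:triang} with $\eta/(4m^2)$, and let $\theta,\theta'$ be independent copies of the resulting perturbation. Choose cubes $Q_a\subset\inter\sigma_a$ and $s<s'<1$ with $\sigma_a^-\subset sQ_a$. Choose $r$ so that each $sQ_a$ contains a ball of radius $2r$.

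Given $\rho$, let $\psi$ work in Lemma~\ref{l:crossing} for $s,s',\rho/2$ and all pairs of these cubes. Let $k_0$ be independent of $\theta,\theta'$ and given by Proposition~\ref{p:join} for $s'$, $\psi$, $N=m^2$ and $\eta/2$. Put $k=\theta^{-1}k_0\theta'$. Choose $\delta\le\eps/2$ so that each $\sigma_a^+$ contains the $2\delta$-neighbourhood of $\sigma_a$.

Let $f$ be as in the statement, and put $F=\theta'f\theta^{-1}$. Apply Lemma~\ref{l:triang} to $\theta'$ and the sets $f\theta^{-1}(\sigma_a^+)$, and then to $\theta$ and the sets $f^{-1}\theta'^{-1}(\sigma_b^-)$. With probability at least $1-\eta/2$ we get, for all $a$ and $b$,
\[
F(\sigma_a^+)\cap\sigma_b\ne\emptyset\ \Longrightarrow\ F(\sigma_a^+)\cap\sigma_b^-\ne\emptyset\ \Longrightarrow\ F(\sigma_a^-)\cap\sigma_b^-\ne\emptyset .
\]
By the Lipschitz bounds, all the sets $F^{\pm1}(sQ_a)$ have diameter at least $\rho/2$. So Lemma~\ref{l:crossing} and \eqref{e:tame} give a bundle for $F$ from $Q_a$ to $Q_b$, with $n=1$, whenever $F(\sigma_a^+)$ meets $\sigma_b$. With conditional probability at least $1-\eta/2$, the map $k_0$ realises all admissible sequences of these bundles.

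Assume this, and let $(z_i)$ be a $2\delta$-pseudo-orbit of $k_0F$. Let $a(i+1)$ be the least index with $F(z_i)\in\sigma_{a(i+1)}$. Since $k_0$ preserves each simplex, $z_i$ is within $2\delta$ of $\sigma_{a(i)}$ for every $i$. Hence $F(\sigma_{a(i)}^+)$ meets $\sigma_{a(i+1)}$. We obtain an orbit of $k_0F$ that visits $Q_{a(i)}$ at time $i$ and has all the periods of $(z_i)$. Thus $k_0F$ has $(2\eps,2\delta)$-shadowing, and $kf=\theta^{-1}(k_0F)\theta$ has $(4\eps,\delta)$-shadowing.
\end{proof}

\begin{proposition}\label{p:shadow}
Let $\cK$ be either $\homeo(M,\lambda)$ or a compact subset of $\homeo(M)$. There is a random element $k$ of $\homeo(M,\lambda)$ such that $\PP(kg\in\cS)=1$ for every $g\in\cK$.
\end{proposition}

\begin{proof}
We take the product of perturbations $k_j$ from Lemma~\ref{l:shadow}, with $\eta_j=2^{-j}$ and with $\eps_j\to0$ chosen recursively. Suppose that $k_1,\dots,k_{j-1}$ and $\eps_j$ have been chosen, and let $r_j$ be given by the lemma. The maps $p_{j-1}g$ with $g\in\cK$ either preserve volume or range over a compact set. So there is $\rho_j>0$ such that they and their inverses map all balls of radius $r_j/2$ to sets of diameter at least $2\rho_j$. This determines $k_j$ and $\delta_j$. We take the later sizes so small that
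\[
\|u_j\|\le\min(r_j/2,\ \rho_j/2,\ \delta_j/4,\ \eps_j).
\]

Fix $g\in\cK$. Then $f_j=p_{j-1}gu_j$ and its inverse map balls of radius $r_j$ to sets of diameter at least $\rho_j$. Since $f_j\to kg$, the map $f_j$ is $\eps_j$-tame for all large $j$. As $f_j$ is independent of $k_j$, the probability that $f_j$ is $\eps_j$-tame but $k_jf_j$ lacks $(4\eps_j,\delta_j)$-shadowing is at most $2^{-j}$. By the Borel--Cantelli lemma and \eqref{e:conj}, almost surely $kg$ has $(6\eps_j,\delta_j/2)$-shadowing for all large $j$.
\end{proof}

Recall Bowen's \emph{specification property} \cite{Bo}. It requires that for every $\eps>0$ there is an $N$ as follows. Given points $x_1,\dots,x_p$, integers $a_i\le b_i$ with $a_{i+1}\ge b_i+N$, and $n\ge b_p-a_1+N$, some $x$ with $f^n(x)=x$ satisfies $\dist(f^t(x),f^t(x_i))\le\eps$ whenever $a_i\le t\le b_i$.

\begin{theorem}\label{t:conservative}
Almost every $f\in\homeo(M,\lambda)$ has the shadowing, periodic shadowing and specification properties.
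\end{theorem}

\begin{proof}
By Proposition~\ref{p:shadow}, almost every $f\in\homeo(M,\lambda)$ is in $\cS$. Specification follows by a standard argument. Fix $\delta>0$, and let $E_n$ be the set of endpoints of $\delta$-pseudo-orbits with $n$ steps from a given point. Then $E_{n+1}$ is the $\delta$-neighbourhood of $f(E_n)$. If $E_{n+1}\ne M$, then by connectedness $E_{n+1}\setminus f(E_n)$ contains a ball of radius $\delta/4$. In that case $\lambda(E_{n+1})\ge\lambda(E_n)+c$, where $c>0$ depends only on $\delta$. So for every $n>1/c$, any two points are joined by a $\delta$-pseudo-orbit with $n$ steps. Now join the given orbit segments into a periodic pseudo-orbit and shadow it.
\end{proof}

\begin{corollary}\label{c:positive}
The set $\cS$ is not Haar null in $\homeo(M)$.
\end{corollary}

\begin{proof}
Given a Borel probability measure $\mu$, take a compact set $\cK$ with $\mu(\cK)>0$. By Proposition~\ref{p:shadow} and Fubini's theorem, $\mu(k^{-1}\cS)\ge\mu(\cK)$ for some $k$.
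\end{proof}

\section{Chain recurrence}

Now the roles are reversed: the measure is given and we construct a translation. It squeezes nested cubes into thin needles. This creates a fixed point that attracts most nearby points, while paths starting from it are stretched. A few cubes are squeezed much harder, and they keep a whole neighbourhood of one orbit small.

\begin{proposition}\label{p:wandering}
The set $\{f\in\homeo(M):\Omega(f)\ne\CR(f)\}$ is not Haar null.
\end{proposition}

\begin{proof}
Identify an open subset of $M$ with $\R^d$, with the maximum norm and standard basis $e_1,\dots,e_d$. For $j\ge0$ let $\eps_j=4^{-j}/(100d)$ and $\ell_j=4^{-j}\ell_0$, where $\ell_0$ is determined by $\eps_1\ell_1=3$. Put $X=[-2\ell_0,2\ell_0]^d$.

Suppose that $\mu$ is a witness for a Borel set containing our set. After restricting, normalising and translating $\mu$, we may assume that it is carried by a compact set $\cK$ whose elements move each point of $X$ by less than $1/100$. We construct a random homeomorphism $g$ such that, for every fixed $k\in\cK$, we have $\Omega(kg)\ne\CR(kg)$ with positive probability. By Fubini's theorem this is a contradiction.

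\emph{Parameters.} The following conditions are required for all $k\in\cK$ and $x,y\in X$. They can be met because $\cK$ is compact. Let $r_0=2$, and choose positive numbers $r_j<\eps_{j-1}r_{j-1}$ so that
\begin{equation}\label{e:expand}
|x-y|\ge\eps_{j+1}\ell_{j+1}\ \Longrightarrow\ |k(x)-k(y)|>r_j\qquad(j\ge0).
\end{equation}
Next choose sets $\Pi_j=\{0\}\times[-h_j,h_j]^{d-1}$, with $0<h_j\le\min(\ell_j,1/100)$, and for $j\ge1$ finite sets $V_j$ with at least $(2r_{j-1}/r_j)^d$ elements. We require the sets $v+\Pi_j$, $v\in V_j$, to be disjoint and to lie in the relative interior of $\Pi_{j-1}$, and we require
\begin{equation}\label{e:contract}
|x-y|\le2h_j\ \Longrightarrow\ |k(x)-k(y)|<\eps_{j+1}r_{j+1}.
\end{equation}
Let $\delta_j>0$ be the least distance between two of the sets $v+\Pi_j$. Choose an increasing integer valued function $\Lambda$ with $\Lambda(j)>j$ such that, for $j\ge1$,
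\begin{align}
|x-y|\ge\delta_j\ &\Longrightarrow\ |k(x)-k(y)|>r_{\Lambda(j)},\label{e:sep}\\
|x-y|\le2\ell_{\Lambda(j)}\ &\Longrightarrow\ |k(x)-k(y)|<\eps_jr_j.\label{e:loss}
\end{align}
Write $\Lambda^n$ for its iterates, and for $i\ge0$ put
\[
n_0=0,\qquad n_{i+1}=n_i+4^{i+5},\qquad m_i=\Lambda^{n_{i+1}}(1),\qquad L_i=\Lambda^{n_{i+1}}(m_i).
\]
Finally choose $\tau_i\in(0,1)$ with
\begin{equation}\label{e:mark}
|x-y|\le2\tau_i\ell_0\ \Longrightarrow\ |k(x)-k(y)|<\eps_{L_{i+1}}r_{L_{i+1}}.
\end{equation}

\emph{The random map.} The only cube of level $0$ is $Q^0=[-1,1]^d$. For $j\ge1$, shift the grid of mesh $r_j$ by a uniform random element of $(\eps_jr_j\Z/r_j\Z)^d$. Trim $\eps_jr_j$ from every side of each grid cube. The cubes of level $j$ are those trimmed cubes that lie in the interior of a cube of level $j-1$. \emph{Mark} each cube of level $m_i$ with probability $2^{-i-5}$. For $j\ge0$ let $b_j$ be uniform in $\eps_j\Z\cap[-\frac12,\frac12]$. All these choices are independent.

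Each cube $Q$ receives a point $c(Q)$ and a scale $s(Q)$, starting with $c(Q^0)=0$ and $s(Q^0)=1$. The children $Q'$ of a cube $Q$ of level $j-1$ receive points $c(Q')=c(Q)+s(Q)v$, with distinct $v\in V_j$ assigned in lexicographic order. We put $s(Q')=\tau_is(Q)$ if $Q'$ is a marked cube of level $m_i$, and $s(Q')=s(Q)$ otherwise. For $Q$ of level $j$ define
\[
\Pi(Q)=c(Q)+s(Q)\Pi_j,\qquad T(Q)=\Pi(Q)+s(Q)\ell_j[b_j-1,b_j+1]\,e_1 .
\]
The \emph{needles} $T(Q')$ of the children of $Q$ are disjoint boxes in $\inter T(Q)$, and $\Pi(Q')\subset\Pi(Q)$. All needles lie in $X$.

By Lemma~\ref{l:boxes}, fix a homeomorphism $Q\to T(Q)$, depending only on the boxes involved, that is standard on $\partial Q$ and maps each child onto its needle by the standard map. Let $g$ agree with it on the part of $Q$ outside the interiors of the children. The diameters of cubes and needles tend to $0$, so this defines by continuity a homeomorphism $g:Q^0\to T(Q^0)$. We have $g(Q)=T(Q)$ for each cube $Q$. If $x\in Q$ lies in cubes of all levels, then $g(x)\in\Pi(Q)$.

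Extend $g$ to a homeomorphism $g_0$ of $M$, using Lemma~\ref{l:boxes} in $X$ with a choice that depends only on $b_0$. Take a countable dense subset of the group of homeomorphisms that fix $T(Q^0)$ pointwise. As a last random choice, pick $\zeta$ from it, giving each element positive probability, and let $g=\zeta g_0$. All random choices are discrete, and $g$ is a Borel function of them.

Fix $k\in\cK$ and put $f=kg$.

\emph{An orbit converging to a fixed point.} Say that a set is \emph{well inside} a cube of level $j$ if it lies in the cube, at distance at least $\eps_jr_j$ from the boundary. Suppose that a set of diameter less than $\eps_jr_j$ is well inside a cube of level $j-1$, and is determined before the grid of level $j$ is chosen. Then it is well inside a cube of level $j$ with probability at least $1-5d\eps_j$, because at most five shifts are bad in each coordinate.

Let $x_0=e_d/2$, and let $Q_n^0=Q^0$ for all $n\ge0$. For $j\ge1$ we try to define cubes $Q_n^j$ of level $j$ by requiring that
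\[
x_0\text{ is well inside }Q_0^j,\qquad k(\Pi(Q_n^{j-1}))\text{ is well inside }Q_{n+1}^j .
\]
As long as this succeeds, induction shows that $Q_n^j\subset Q_n^{j-1}$, and that $Q_n^j$ is the same cube $Q_\infty^j$ for all $n\ge j$. So at most $j+1$ sets have to be placed at level $j$. By \eqref{e:contract}, the total probability of failure is at most $\sum_{j\ge1}5d(j+1)\eps_j<1/20$.

The cubes $Q_n^j$ do not depend on the marks of level $j$. So the probability that $Q_\infty^{m_i}$ is defined and marked is at most $2^{-i-5}$. The probability that the cubes
\begin{equation}\label{e:phase}
Q_n^{m_i},\qquad n_i\le n<n_{i+1},
\end{equation}
are defined, distinct and all unmarked is at most $\exp(-2^{i+5})\le2^{-i-5}$. Hence with probability more than $3/4$ none of these bad events occurs. Fix such grids and marks. In particular $s(Q_\infty^j)=1$ for all $j$.

Let $x_n$ be the common point of the cubes $Q_n^j$, and let $p$ be that of the cubes $Q_\infty^j$. Then $f(x_n)=x_{n+1}$, $f(p)=p$ and $x_n\to p$. Each of these points is well inside its cubes.

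\begin{claim}\label{c:wander}
The set $U=\inter Q_0^{L_0}$ is disjoint from $f(Q^0)$ and from $\Omega(f)$, and the forward orbits of its points converge to $p$.
\end{claim}

\begin{proof}
Let $j_n$ be the least $j$ with $Q_n^j\ne Q_\infty^j$. Then $j_0=1$, and $j_{n+1}>j_n$ by the recursion. At level $j_n$ the two cubes are different children of a cube of scale $1$. So $|g(x_n)-g(p)|\ge\delta_{j_n}$, and \eqref{e:sep} gives $j_{n+1}\le\Lambda(j_n)$. Thus $j_n\le m_i$ for $n<n_{i+1}$. For $n<n'$ we have $Q_{n'}^{j_n}=Q_\infty^{j_n}\ne Q_n^{j_n}$. So for every $i$ the cubes \eqref{e:phase} are distinct, and therefore one of them is marked.

Since $x_{n+1}$ is well inside its cubes, \eqref{e:loss} and \eqref{e:mark} give
\[
f(Q_n^{\Lambda(j)})\subset Q_{n+1}^j\quad(j\ge1),\qquad f(Q_n^{m_i})\subset Q_{n+1}^{L_{i+1}}\quad\text{if }Q_n^{m_i}\text{ is marked}.
\]
Suppose that $f^t(U)\subset Q_t^{L_i}$ for some $t\le n_i$; this is true for $i=0$. The first inclusion gives $f^n(U)\subset Q_n^{m_i}$ for $t\le n<n_{i+1}$. The second, applied to a marked cube in \eqref{e:phase}, gives the same supposition for $i+1$. So all the sets $f^n(U)$, $n\ge0$, lie in $Q^0$ and converge to $p$.

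The last coordinate has absolute value at most $1/50$ on $f(Q^0)=k(T(Q^0))$, and it exceeds $1/4$ on $U$. So $U$ misses $f(Q^0)$, which contains $f^n(U)$ for all $n\ge1$.
\end{proof}

\begin{claim}\label{c:escape}
With probability at least $1/2$ over $(b_j)$, there is a point $y\notin Q^0$, not depending on $\zeta$, such that for every $\delta>0$ some $\delta$-pseudo-orbit of $f$ leads from $p$ to $y$.
\end{claim}

\begin{proof}
Fix $J\ge1$, and let $\gamma_J$ be the segment from $p$ to $\partial Q_\infty^J$ in direction $e_1$. Suppose that $\gamma_j$ is a path in $Q_\infty^j$ from $p$ to a point $z_j\in\partial Q_\infty^j$, depending only on $(b_i)_{i>j}$. The first coordinate of $g(z_j)$ is $\ell_j(b_j+\xi)$, where $\xi$ is determined by $z_j$. With conditional probability at least $1-2\eps_j$, it has absolute value at least $\eps_j\ell_j$. We then say that step $j$ succeeds.

The first coordinate of $g(p)$ is $0$. So if step $j\ge1$ succeeds, then \eqref{e:expand} shows that $f\circ\gamma_j$ leaves $Q_\infty^{j-1}$. Let $\gamma_{j-1}$ be its initial part, up to the first point on the boundary. This path depends only on $(b_i)_{i\ge j}$.

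All the steps $J,\dots,0$ succeed with probability at least $1-2\sum_j\eps_j>1/2$. By Fatou's lemma, with probability at least $1/2$ this happens for infinitely many $J$. For each such $J$, the endpoint $z_0$ lies in $f^J(Q_\infty^J)\cap Q^0$. Let $z$ be the lexicographically least subsequential limit of these endpoints. The cubes $Q_\infty^J$ shrink to the fixed point $p$, so for every $\delta>0$ some $\delta$-pseudo-orbit leads from $p$ to $z$. The first coordinate of $g(z)$ has absolute value at least $\eps_0\ell_0=48$. Hence $y=f(z)$ is not in $Q^0$.
\end{proof}

Fix $(b_j)$ as in Claim~\ref{c:escape}. The point $g_0(y)$ and the open set $k^{-1}(U)$ both lie in the connected manifold $M\setminus T(Q^0)$. The homeomorphisms that fix $T(Q^0)$ pointwise act transitively on it. So with positive probability over $\zeta$ we have $f(y)=k\zeta g_0(y)\in U$. The orbit of $f(y)$ then converges to $p$, and arbitrarily accurate pseudo-orbits lead back from $p$ to $f(y)$. Thus $f(y)\in\CR(f)$, while $f(y)\notin\Omega(f)$ by Claim~\ref{c:wander}.
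\end{proof}

\begin{theorem}\label{t:chain}
In $\homeo(M)$, the set of homeomorphisms with the shadowing property and the set $\{f:\Omega(f)=\CR(f)\}$ are neither Haar null nor co-Haar null.
\end{theorem}

\begin{proof}
The first set contains $\cS$. It is contained in the second, as one sees by shadowing periodic pseudo-orbits. Now apply Corollary~\ref{c:positive} and Proposition~\ref{p:wandering}.
\end{proof}

\section{Open problems}

Theorems \ref{t:density} and \ref{t:ergodic} give necessary conditions for a conjugacy class to be non-Haar null. They do not give a classification like those of \cite{DEKKV} in dimension one.

\begin{question}
Which conjugacy classes of $\homeo(M)$ are non-Haar null? Are all conjugacy classes of $\homeo(M,\lambda)$ Haar null?
\end{question}

The pseudo-orbits that defeat shadowing in Proposition~\ref{p:wandering} pass through a wandering open set.

\begin{question}
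Does the restriction of almost every $f\in\homeo(M)$ to $\Omega(f)$ have the shadowing property?
\end{question}

Our perturbations are very irregular, and the proofs depend on this.

\begin{question}
Does almost every $C^1$ diffeomorphism of $M$ satisfy $\overline{\per(f)}=\Omega(f)$?
\end{question}

\end{document}
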